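\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title[Transcendence of the Narasimhan--Seshadri connection]
{Differential transcendence of the Narasimhan--Seshadri connection and applications}
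\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unitary connection of a stable bundle over a compact Riemann surface as a function of the bundle. For every surface of genus at least $2$, every rank at least $2$ and every fixed determinant, we prove that the local K\"ahler potentials of the natural metric on the moduli space satisfy no algebraic partial differential equation. The proof continues the unitary connection analytically to the moduli space of flat connections and abelianizes it at infinity. As applications, we show that the Narasimhan--Seshadri correspondence admits no closed formula, in a precise sense, and that the natural metric is never K\"ahler--Einstein.
\end{abstract}
\maketitle

\section{Introduction}
By the theorem of Narasimhan and Seshadri \cite{NS}, a stable holomorphic vector bundle over a compact Riemann surface $X$ carries a canonical projectively flat unitary connection. Hodge theory for these connections turns the moduli space $\M$ of stable bundles into a K\"ahler manifold \cite{Na,AB}, see \cite{Ta2} for a recent survey. For line bundles both objects are elementary: the connection is obtained from the periods of $X$ by linear algebra, and the metric is the flat metric of the Jacobian.

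In higher rank the theorem is an existence statement, and it is an old problem to compute the unitary connection, or the K\"ahler metric, as a function of the bundle. No closed formula has been found even in genus $2$ and rank $2$, where the moduli space with fixed determinant is an open subset of $\CP^3$ or an intersection of two quadrics. The known identities relate these functions to each other and to regularized determinants. Zograf and Takhtajan \cite{ZT} showed that the $\bar\partial$-derivative of the unitary connection is the K\"ahler form and that the determinant of a Laplacian gives a Ricci potential. Biswas and Hurtubise \cite{BH} identified the unitary connection with the Quillen connection of the theta bundle. In the absence of a formula one may hope to characterize the metric by a differential equation on $\M$. The first candidate is the Einstein equation, as the K\"ahler class is proportional to the first Chern class. In rank $2$ and odd degree, K\"ahler--Einstein metrics exist by the K-stability theorems of Keller \cite{Ke} and of Cheltsov and Ross \cite{CR}. To our knowledge it has not been decided whether the natural metric solves this equation, or any other. There are transcendence theorems for the monodromy map \cite{Si}, for Bers slices \cite{DK} and for the sixth Painlev\'e equation \cite{CL}, but they do not address this question.

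In this paper we show that neither such a formula nor such an equation exists. Let $X$ be any compact Riemann surface of genus at least $2$, and fix a rank $r\geq2$ and a determinant of any degree. Our main result (Theorem \ref{main}) states that {\em all partial derivatives of a local K\"ahler potential of $\M$ are algebraically independent}, even over the field generated by all holomorphic and anti-holomorphic functions. The model for this statement is H\"older's theorem \cite{Ho} that the Gamma function satisfies no algebraic differential equation, and Stirling's series does enter the proof. However, a function of one variable cannot by itself rule out a partial differential equation. It only forces one direction to be characteristic. We find one Stirling series for every vanishing cycle of the Hitchin fibration, and the resulting directions are Zariski dense.

In section \ref{sec:unitary} we collect the facts from differential algebra which we need, and we continue the unitary connection analytically to the moduli space of flat connections. This gives a multivalued function of a bundle over $X$ and a bundle over the conjugate surface. A differential equation for the K\"ahler potential would be inherited by all its branches.

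In section \ref{sec:abel} we consider flat connections with a large Higgs field and abelianize them along its eigenlines. The periods of the resulting line bundle connections on the spectral curve are formal power series, familiar from WKB analysis \cite{Vo,GMN}. In section \ref{sec:infinity} we prove that they describe infinitely many branches of the unitary connection to all orders (Theorem \ref{branches}). We do not need Borel summation or Stokes graphs for this, and the argument is the same in every rank. In section \ref{sec:periods} we study the formal periods near a nodal spectral curve and show that they are differentially transcendental (Theorem \ref{periods}).

The last section, section \ref{sec:metric}, contains the main theorem and its applications. The unitary connection cannot be built in finitely many steps from holomorphic functions, anti-holomorphic functions and arbitrary analytic functions of fewer than $\dim_\R\M$ variables (Corollary \ref{noformula}). There is no open set on which the metric is Einstein, extremal or a K\"ahler--Ricci soliton (Corollary \ref{noEinstein}).

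\section{Unitary connections}\label{sec:unitary}
Throughout, $X$ is a compact Riemann surface of genus $g\geq2$ and $\Lambda\to X$ is a holomorphic line bundle. The moduli space $\M$ of stable bundles of rank $r\geq2$ with determinant $\Lambda$ is a connected quasi-projective manifold of dimension
\[m=(r^2-1)(g-1).\]
We fix a smooth hermitian bundle $V$ of rank $r$ with $\det V=\Lambda$. By a {\em flat connection} we mean a connection $D$ on $V$ which induces the Chern connection on $\Lambda$ and whose curvature is a multiple of the identity. All of them have the same curvature. Gauge transformations act by $G.D=G\circ D\circ G^{-1}$, and gauge classes $[D]$ are taken with respect to $\det G=1$.

\subsection{Differentially algebraic functions}\label{DA}
Let $F_0\subset F$ be fields of characteristic $0$ with commuting derivations $\partial_1,\dots,\partial_N$. For a polynomial $P$ over $F_0$ in variables $u_\alpha$, $\alpha\in\mathbb N^N$, and for $f\in F$, we write $P(f)$ for the value of $P$ at $u_\alpha=\partial^\alpha f$. The element $f$ is {\em differentially algebraic} over $F_0$ if $P(f)=0$ for some $P\neq0$, and {\em differentially transcendental} otherwise. We call $P$ a {\em minimal equation} if it has the smallest possible order and, for this order, the smallest possible degree. In this case
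\begin{equation}\label{minimal}
\frac{\partial P}{\partial u_\alpha}(f)\neq0\quad\text{for every variable $u_\alpha$ which occurs in $P$.}
\end{equation}
The following criterion is classical, see \cite{Os} and \cite[Chapter II]{Ko}.

\begin{Lem}\label{growth}
The elements $f_1,\dots,f_l$ are all differentially algebraic over $F_0$ if and only if their derivatives of order at most $k$ generate a field of transcendence degree $O(k^{N-1})$ over $F_0$.
\end{Lem}
\begin{proof}
The condition is sufficient because each $f_i$ has $\binom{N+k}{N}$ such derivatives. Conversely, take a minimal equation of $f_i$, and let $u_\alpha$ be its largest variable in the graded lexicographic order. Differentiating the equation and using \eqref{minimal}, we express each $\partial^{\alpha+\beta}f_i$ with $\beta\neq0$ rationally through smaller derivatives. Only $O(k^{N-1})$ multi-indices of length at most $k$ are not of this form.
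\end{proof}

The differentially algebraic elements form a differential field, and an element which is differentially algebraic over this field belongs to it \cite[Chapter II]{Ko}. For germs of analytic functions of $N$ variables we take $F_0=\C$. By Lemma \ref{growth} and the chain rule, the differentially algebraic germs are closed under the following operations:
\begin{enumerate}[(i)]
\item algebraic operations, differentiation, and taking a primitive with respect to one of the variables;
\item substitution into an arbitrary analytic function of fewer than $N$ variables;
\item composition with, and inversion of, local diffeomorphisms with differentially algebraic components.
\end{enumerate}
We regard a real analytic function of $x\in\C^m$ as a holomorphic function of the $N=2m$ variables $x$ and $x'=\bar x$. Holomorphic and anti-holomorphic functions of $x$ are differentially algebraic by the Cauchy--Riemann equations. In particular, by (iii), the notion does not depend on the holomorphic coordinates.

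\subsection{Coordinates}\label{coordinates}
Let $\mathcal C$ be the space of gauge classes of flat connections $D$ for which $(V,D^{0,1})$ is stable. It is a holomorphic affine bundle over $\M$. The underlying vector bundle is $T^*\M$, whose fiber at $E$ is the space $H^0(X,K_X\otimes\End_0E)$ of trace-free Higgs fields.

Given a point of $\M$, we choose an affine Zariski open neighborhood $\M_0$ with an \'etale map $x\colon\M_0\to\C^m$. As $\M_0$ is Stein, $\mathcal C$ has a holomorphic section over $\M_0$. This identifies $\mathcal C|_{\M_0}$ with $T^*\M_0=\M_0\times\C^m$, and we denote the fiber coordinates by $p$. Over a small coordinate ball $U$ around the given point, which is fixed from now on, $\mathcal C$ is represented by a holomorphic family of flat connections
\[D(x,p)=D_x+\Phi(x,p),\qquad \Phi(x,p)=\sum_ip_i\Phi^i(x).\]
Here the $\Phi^i(x)$ are Higgs fields on $E_x=(V,D_x^{0,1})$, normalized by
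\[-\sqrt{-1}\int_X\tr\Big(\Phi^i\wedge\frac{\partial D_x^{0,1}}{\partial x_j}\Big)=\delta_{ij}.\]

By \cite{NS} the classes of unitary connections form a section $p=p^{NS}(x,\bar x)$ of $\mathcal C$. The tangent space of $\mathcal C$ at a unitary connection consists of the harmonic forms $\mu+\phi$, with $\mu$ of type $(0,1)$ and $\phi$ of type $(1,0)$. The tangent vectors of the section are the forms $\mu-\mu^*$. Hence, if $\mu_j$ is the harmonic representative of $\partial/\partial x_j$, the derivative of the section with respect to $\bar x_j$ is the Higgs field $-\mu_j^*$. This gives the formula of \cite{ZT},
\begin{equation}\label{ZTformula}
\frac{\partial p_i^{NS}}{\partial\bar x_j}=\sqrt{-1}\int_X\tr(\mu_j^*\wedge\mu_i)=\frac{\partial^2\K}{\partial x_i\partial\bar x_j}.
\end{equation}
The middle term defines the Narasimhan--Atiyah--Bott metric, and $\K$ denotes one of its local K\"ahler potentials.

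We will need to read off the coordinates of a connection when $p$ is large.

\begin{Lem}\label{slice}
For every compact set $U_1\subset U$ there are $c,C>0$ with the following property. If $x\in U_1$, $p\in\C^m$ and $D$ is a flat connection with $\delta=\|D-D(x,p)\|_{C^1}\leq c$, then $[D]$ lies in $\mathcal C|_U$ and
\[|x(D)-x|\leq C\delta,\qquad|p(D)-p|\leq C\delta(1+|p|).\]
\end{Lem}
\begin{proof}
Consider the map $(u,y)\mapsto e^u.D_y^{0,1}$, where $u$ is a trace-free endomorphism of class $C^{1,1/2}$ and $y\in U$, with values in the holomorphic structures of class $C^{0,1/2}$ with determinant $\Lambda$. Its differential at $(0,x)$ is invertible, because $H^0(\End_0E_x)=0$ and $T_xU=H^1(\End_0E_x)$. By the inverse function theorem, $D^{0,1}=e^u.D_y^{0,1}$ with $\|u\|_{C^1}+|y-x|\leq C\delta$, uniformly on $U_1$ and independently of $p$. By elliptic regularity $u$ is smooth. Then $e^{-u}.D=D(y,\tilde p)$ for some $\tilde p$, and this connection differs from $D(y,p)$ by $O(\delta(1+|p|))$ in the $C^0$-norm.
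\end{proof}

\subsection{Analytic continuation}
Let $D^\dagger$ be the adjoint connection of $D$, i.e., $(d+A)^\dagger=d-A^*$ in a unitary frame. This is an anti-holomorphic involution on flat connections and on their gauge classes, and it fixes the unitary connections. On
\[\mathcal W=\{[D]\in\mathcal C|_{\M_0}\mid[D^\dagger]\in\mathcal C|_{\M_0}\}\]
we have, besides $x$ and $p$, the holomorphic functions
\[x'(D)=\overline{x(D^\dagger)},\qquad p'(D)=\overline{p(D^\dagger)}.\]
In a holomorphic family the non-stable bundles form an analytic subset \cite{NS}. So $\mathcal W$ arises from $\M_0\times\C^m$ by removing a proper analytic subset and then the preimage of $\M\setminus\M_0$. Therefore $\mathcal W$ is connected.

At a unitary connection the involution acts by $\mu+\phi\mapsto-\phi^*-\mu^*$. Thus $(x,x')$ are local coordinates there, and the unitary connections are given by $x'=\bar x$. In these coordinates $p$ and $p'$ are the holomorphic extensions of $p^{NS}$ and $\overline{p^{NS}}$. In particular, $p^{NS}$ and $\K$ are real analytic. This description of the complexification of $\M$ can be found in \cite{KV}, see also \cite{Ta1}.

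We call a holomorphic map $(x,x')\mapsto(p,p')$ a {\em branch} of the unitary connection if it comes from a local holomorphic section of $(x,x')\colon\mathcal W\to\C^{2m}$.

\begin{Pro}\label{continuation}
Assume that $\K$ is differentially algebraic on $U$. Then there are non-zero differential polynomials $P_i,P_i'$ with constant coefficients such that every branch satisfies $P_i(p_i)=P_i'(p_i')=0$ for $i=1,\dots,m$.
\end{Pro}
\begin{proof}
By \eqref{ZTformula} the function $p_i^{NS}-\partial\K/\partial x_i$ is holomorphic. So $p_i^{NS}$ and its conjugate are differentially algebraic, and we obtain equations which hold on an open subset of $\mathcal W$. The set on which $(x,x')$ is a local biholomorphism is the complement of a proper analytic subset of $\mathcal W$. It is connected, so the equations hold on all of it.
\end{proof}

\section{Formal abelianization}\label{sec:abel}
We write $s=(x,\xi)$ for the points of $T^*U=U\times\C^m$ and study the connections
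\[D^\hbar(s)=D(x,\xi/\hbar)=D_x+\hbar^{-1}\Phi(s)\]
for a small, or formal, real parameter $\hbar$. The coefficients of a formal series in $\hbar$ are always defined on a common domain. A formal gauge transformation is a power series in $\hbar$ with invertible constant term.

\subsection{Spectral curves}\label{spectral}
Let
\[h\colon T^*\M\to\mathcal B=\bigoplus_{j=2}^rH^0(X,K_X^j)\]
be the Hitchin map. A point $q\in\mathcal B$ defines a spectral curve $\pi\colon\Sigma\to X$ of arithmetic genus $m+g$ in the total space of $K_X$, with tautological $1$-form $\lambda$. We use the following facts. For the first two see \cite{Hi1,BNR}.
\begin{enumerate}[(a)]
\item If $\Sigma$ is reduced and irreducible, the Higgs bundles with spectral curve $\Sigma$ are the direct images of the torsion free sheaves of rank $1$ on $\Sigma$.
\item If $\Sigma$ is smooth, $\pi_*\colon H^1(\Sigma,\Z)\to H^1(X,\Z)$ is surjective. Let $H_\Z$ be its kernel and $H=H_\Z\otimes\C=H^{1,0}\oplus H^{0,1}$, a symplectic vector space of dimension $2m$. The differential of $q\mapsto[\lambda]\in H$ is an isomorphism onto $H^{1,0}$. The eigenline bundle $L=\ker(\pi^*\Phi-\lambda)$ identifies $h^{-1}(q)$ with an open subset of a translate of the Prym variety, whose tangent space is $H^{0,1}$.
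\item The bundles $E$ without non-zero nilpotent Higgs fields are dense in $\M$ \cite[Proposition 3.5]{La}. For these very stable bundles the weighted homogeneous map $h\colon T^*_E\M\to\mathcal B$ is finite and surjective.
\item The monodromy group of the family of smooth spectral curves acts on $H_\Z$. It contains the symplectic transvections along a spanning set of vectors, which is a single orbit of the group generated by these transvections \cite[Theorem 1.3]{Ba}. Such a group is Zariski dense in $\Sp(H)$ \cite[\S4.4]{De}.
\end{enumerate}

Let $\Omega\subset T^*U$ be the set of those $s$ for which the discriminant of $\Phi(s)$ has only simple zeros. For these $s$ the curve $\Sigma$ is smooth, and over each branch point there is exactly one ramification point, which is simple. By (c) and Bertini's theorem $\Omega$ is non-empty. It is the complement of an analytic subset and hence connected. On its universal covering $\tilde\Omega$ we identify all the spaces $H$.

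For a very stable $E\in U$ the Hitchin map is a dominant morphism from $\Omega\cap T^*_E\M$ to the variety of smooth spectral curves. So the image of the fundamental group has finite index. As $\Sp(H)$ is connected, (d) yields:

\begin{Lem}\label{dense}
The image of $\pi_1(\Omega)$ is Zariski dense in $\Sp(H)$. In particular, the orbit of every non-zero vector is Zariski dense in $H$.
\end{Lem}

Using (c), we also fix a point $s_0=(x_0,\xi_0)\in\Omega$ at which the restriction of $h$ to the cotangent fiber is a local biholomorphism.

\subsection{Formal periods}\label{formalperiods}
Suppose that, over an open subset of $X\times T^*U$, the bundle $E_x$ is the sum of two holomorphic $\Phi$-invariant subbundles without common eigenvalues. Then the projection $\Pi_0$ onto the first one extends to a unique formal projection
\[\Pi=\sum_{j\geq0}\hbar^j\Pi_j\qquad\text{with}\qquad D^\hbar\Pi=0,\]
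and the $\Pi_j$ are holomorphic. This is the usual formal block diagonalization \cite{Wa}: the off-diagonal blocks of $\Pi_{j+1}$ are determined by $[\Phi,\Pi_{j+1}]=-D_x\Pi_j$, and the diagonal blocks by $\Pi^2=\Pi$.

Let $X^\circ$ be the complement of the branch points and $\Sigma^\circ=\pi^{-1}(X^\circ)$. We apply this construction to the eigenline bundle over $\Sigma^\circ$. The image $\mathcal L$ of $\Pi$ is a formal line bundle with a connection. In a local frame $e$ it has the connection form
\[\theta=\hbar^{-1}\lambda+\theta_0+\hbar\theta_1+\dots,\]
where $\theta_0$ is the connection form of $\Pi_0\circ D_x$ on $L$. The curvature $d\theta$ does not depend on $s$. For a loop $\beta$ in $\Sigma^\circ$ the period $\oint_\beta\theta$ is well-defined modulo $2\pi i\Z$. When $s$ varies, we keep the projection of $\beta$ to $X$ fixed. Write $\Pi=e\otimes e^*$, and differentiate $D^\hbar e=\theta e$ in a direction $v$ of the parameter space. This gives
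\begin{equation}\label{variation}
\partial_v\theta=\tr(\Pi\,\partial_vD^\hbar)+d(e^*\partial_ve).
\end{equation}

\begin{Pro}\label{X}
There is a formal series $\X=\hbar^{-1}[\lambda]+\X^{(0)}+\hbar\X^{(1)}+\dots$ of holomorphic maps $\tilde\Omega\to H$ such that, for every loop $\beta$ in $\Sigma^\circ$, the component $\X_\beta=\langle\X,\beta\rangle$ differs from $\oint_\beta\theta$ by a series which is locally constant in $s$. The Jacobian determinant of $\X$ is a non-zero formal series.
\end{Pro}
\begin{proof}
By \eqref{variation} the form $\tr(\Pi\,\partial_vD^\hbar)$ on $\Sigma^\circ$ is closed, and its periods are the derivatives of those of $\theta$. Its sum over the sheets is $\tr\partial_vD^\hbar=0$. It is smooth at the unramified points over a branch point. So its period around the remaining point over this branch point vanishes, too. Hence its class lies in $H((\hbar))$, and we obtain $\X$ by integration on $\tilde\Omega$.

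We compute the Jacobian at $s_0$. The tangent space there is the sum of the tangent spaces of the cotangent fiber and of the Hitchin fiber. By (b), $d[\lambda]$ maps the first summand isomorphically onto $H^{1,0}$ and vanishes on the second. So it suffices to show that $d\X^{(0)}$ maps the second summand isomorphically onto $H/H^{1,0}$.

For this we use that $\Pi_0\circ D_x$ has first order poles with residue $\frac12$ at the ramification points, as in the abelianization of Fuchsian systems in \cite{HH}. Indeed, in a suitable coordinate $z=w^2$ and a suitable holomorphic frame, the trace-free part of the ramified $2\times2$ block of $\Phi$ is $\left(\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right)dz$. At leading order we can take $e=(1,w)^T$ and $e^*=(\frac12,\frac1{2w})$. As $dz=2w\,dw$, the form $\theta_0-\frac{dw}{2w}$ is smooth. Along the Hitchin fiber $\Sigma$ is fixed, and we identify the bundles $L$ smoothly in such a way that these frames correspond. The derivative of $\Pi_0\circ D_x$ is then a smooth closed $1$-form on $\Sigma$ which represents $\partial_v\X^{(0)}$. Its $(0,1)$-part is the derivative of the holomorphic structure of $L$. The claim follows from (b).
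\end{proof}

\subsection{Normal forms}
Near a zero of the discriminant we need the formal reduction to the equations of Airy and Weber, compare \cite{Wa,AKT}. We include a proof, as the holomorphic dependence on parameters is essential for us.

\begin{Lem}\label{normal}
Let $A=\sum_{j\geq0}\hbar^jA_j(z,s)$ be a series of holomorphic $\mathfrak{sl}(2,\C)$-valued functions near $(0,0)\in\C\times\C^l$. Assume that $A_0(0,0)\neq0$ and that $\det A_0(z,0)$ has a simple, respectively a double zero at $z=0$. Then, on a smaller neighborhood, a formal gauge transformation with holomorphic coefficients takes $d+\hbar^{-1}A\,dz$ to
\begin{equation}\label{model}
d-\hbar^{-1}\mat{0&1\\Q&0}d\zeta,\qquad Q=\zeta,\quad\text{respectively}\quad Q=\zeta^2-2\epsilon.
\end{equation}
Here $\epsilon=\sum_{j\geq0}\hbar^j\epsilon_j(s)$ has holomorphic coefficients and $\epsilon_0(0)=0$. The coordinate $\zeta=\zeta(z,s)$ is chosen such that $-\det A_0\,dz^2=Q_0\,d\zeta^2$, where $Q_0=Q|_{\hbar=0}$.
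\end{Lem}
\begin{proof}
The coordinate $\zeta$ and the function $\epsilon_0$ exist because the differentials $(\zeta^k+a_{k-2}\zeta^{k-2}+\dots+a_0)d\zeta^2$ form the universal deformation of $\zeta^kd\zeta^2$ \cite[Proposition 3.1]{HM}. The matrix $A_0(0,0)$ has a cyclic vector. So after a holomorphic gauge transformation of determinant $1$ the connection is $d-\hbar^{-1}B\,d\zeta$ with $B_0=\left(\begin{smallmatrix}0&1\\Q_0&0\end{smallmatrix}\right)$. A further gauge transformation $G$ replaces $B$ by $GBG^{-1}+\hbar G'G^{-1}$.

We fix a domain $|\zeta|<\rho$ and, in the second case, restrict $s$ so that $8|\epsilon_0|<\rho^2$. On this domain every holomorphic function $b$ can be written as
\begin{equation}\label{linear}
b=2Q_0u'+Q_0'u+c
\end{equation}
with holomorphic $u(\zeta,s)$ and $c(s)$, where $c=0$ in the first case. In fact, the operator acting on $u$ sends $\zeta^n$ to $(2n+1)\zeta^n$ in the first case, and to $2(n+1)\zeta^{n+1}-4n\epsilon_0\zeta^{n-1}$ in the second. In the second case take $\rho/2<\rho_1<\rho$ and use the norms
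\[\sum|b_n|\rho_1^n\qquad\text{and}\qquad|c|+\sum2(n+1)|u_n|\rho_1^{n+1}\]
on Taylor coefficients. Then \eqref{linear} is an isometric isomorphism plus an operator of norm at most $2|\epsilon_0|/\rho_1^2<1$. It is inverted by a Neumann series which does not depend on $\rho_1$.

Assume that $B_i$ has the required form for $i<j$, where $j\geq1$. The gauge transformation $\exp(\hbar^{j-1}uB_0)$ preserves these coefficients. By invariance of the trace form it changes $\tr(B_0B_j)$ by $\tr(B_0(uB_0)')=2Q_0u'+Q_0'u$, also for $j=1$. By \eqref{linear} we can arrange that $\tr(B_0B_j)=-2\epsilon_j(s)$, with $\epsilon_j=0$ in the first case. Then, for suitable functions $a$ and $b$,
\[B_j+\mat{0&0\\2\epsilon_j&0}=\mat{a&b\\-Q_0b&-a}=[B_0,Y],\qquad Y=\mat{-b/2&0\\a&b/2},\]
and $\exp(\hbar^jY)$ brings $B_j$ into the required form. The product of all these gauge transformations converges formally.
\end{proof}

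\section{The unitary connection at infinity}\label{sec:infinity}
For $s'=(x',\xi')$ with $\bar s'\in\Omega$ we consider the flat connections
\[D'^\hbar(s')=\big(D^{-\hbar}(\bar s')\big)^\dagger=D_{\bar x'}^\dagger+\hbar^{-1}\Phi(\bar s')^*.\]
They depend holomorphically on $s'$, and their primed coordinates are $x'$ and $p'=-\xi'/\hbar$. We obtain points of $\mathcal W$ whenever $D^\hbar(s)$ and $D'^\hbar(s')$ are gauge equivalent. In this section we show that this happens, to all orders in $\hbar$, when their abelianizations agree.

\subsection{The matching condition}\label{matching}
Taking adjoints in section \ref{formalperiods}, we obtain a formal eigenline bundle $\mathcal L'$ of $D'^\hbar(s')$ on the spectral curve of $\bar s'$. It has the connection form $\theta'=\hbar^{-1}\bar\lambda+\dots$ and the periods
\[\X'(s',\hbar)=-\overline{\X(\bar s',-\hbar)}.\]
Let $(s,s')$ be close to $(s_0,\bar s_0)$. We identify the two spectral curves outside of small discs around the branch points. The line bundle $\Hom(\mathcal L,\mathcal L')$ has vanishing curvature.

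\begin{Lem}\label{Y}
There is a constant $c\in H[[\hbar]]$ such that $\Y=\X(s)-\X'(s')+c$ satisfies $\oint_\beta(\theta-\theta')\equiv\Y_\beta$ modulo $2\pi i\Z$ for all loops $\beta$.
\end{Lem}
\begin{proof}
By Proposition \ref{X} it suffices to consider the point $(s_0,\bar s_0)$. There, the periods of $\theta-\theta'-\hbar^{-1}(\lambda-\bar\lambda)$ define a class in $H^1(\Sigma^\circ,\C[[\hbar]]/2\pi i\Z)$. Its image under $\pi_*$ vanishes, because $\tr\Phi=0$ and because the determinant identifies the product of the bundles $\Hom(\mathcal L,\mathcal L')$ over all sheets with the trivial bundle $\End\Lambda$. As in the proof of Proposition \ref{X}, it follows that the class extends to $\Sigma$. As $\pi_*$ is surjective over $\Z$, it lifts to $H[[\hbar]]$.
\end{proof}

The constant term of $\hbar\Y$ is $[\lambda(s)]-[\overline{\lambda(\bar s')}]$. Let $a_0\in iH_\R$ be its value at $(s_0,\bar s_0)$. By the choice of $s_0$, its differential with respect to $(\xi,\xi')$ is an isomorphism onto $H^{1,0}\oplus H^{0,1}$. Hence the equation
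\begin{equation}\label{match}
\hbar\,\Y(x,\xi,x',\xi')=a
\end{equation}
has a unique formal solution with constant term close to $(\xi_0,\bar\xi_0)$,
\begin{equation}\label{solution}
\xi=\sum_{j\geq0}\hbar^j\xi^{(j)}(x,x',a),\qquad\xi'=\sum_{j\geq0}\hbar^j\xi'^{(j)}(x,x',a).
\end{equation}
Its coefficients are holomorphic on a small polydisc around $(x_0,\bar x_0,a_0)$. By (b), the map $q\mapsto[\lambda]-[\bar\lambda]$ is a local diffeomorphism from $\mathcal B$ to $iH_\R$. We denote its inverse by $q(a)$. For imaginary $a$, uniqueness implies
\begin{equation}\label{samecurve}
h(x,\xi^{(0)})=h\big(\bar x',\overline{\xi'^{(0)}}\big)=q(a)
\end{equation}
for all $x$ and $x'$.

\subsection{The model at a branch point}
Let $M$ be the connection \eqref{model} with $Q=\zeta$ on a disc, and let $\bar M$ be its complex conjugate. The eigenvalues of its Higgs field are the two values of $-du$, where $u=\frac23\zeta^{3/2}$.

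\begin{Lem}\label{airy}
For $0<\hbar\leq1$ there is a gauge transformation $G_{\Ai}$ with $G_{\Ai}.M=\bar M$ such that each derivative of $G_{\Ai}$ and $G_{\Ai}^{-1}$ is bounded by a power of $\hbar^{-1}$. On compact subsets of the punctured disc it has an asymptotic expansion, which can be differentiated,
\[G_{\Ai}\sim\sum_{\pm\sqrt\zeta}e^{(\bar u-u)/\hbar}\,\sigma_{\Ai}\circ\Pi.\]
Here $\sigma_{\Ai}$ is a power series in $\hbar$, single-valued in $\sqrt\zeta$, which maps the formal eigenline of $M$ isomorphically to that of $\bar M$. Each summand is formally parallel.
\end{Lem}
\begin{proof}
The parallel sections of $M$ are the vectors $(y,\hbar y')^T$ with $\hbar^2y''=\zeta y$. The three solutions
\[y_k=e^{-2\pi ik/3}\Ai(e^{-2\pi ik/3}\hbar^{-2/3}\zeta),\qquad k\in\Z/3,\]
have sum zero. Let $Y$ be the fundamental matrix formed from two of them, and set $G_{\Ai}=\bar YY^{-1}$. Another choice of the pair multiplies $Y$ by a real matrix and does not change $G_{\Ai}$.

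The solution $y_k$ is recessive on the ray $\arg\zeta=2\pi k/3$. On a sector slightly larger than $2\pi k/3\leq\arg\zeta\leq2\pi(k+1)/3$ we use $y_k$ and $y_{k+1}$. The expansions of $\Ai(t)$ and $\Ai'(t)$ hold uniformly on closed subsectors of $|\arg t|<\pi$ \cite{Ol}. They give
\[Y=R\,\diag(e^{-u/\hbar},e^{u/\hbar})\]
for a suitable branch of $u$, where $R$ is bounded and $\det R$ is a non-zero constant times $\hbar^{1/3}$. Moreover, $\hbar^{-1/6}R$ has an asymptotic power series with invertible constant term for $\zeta\neq0$. As $u-\bar u$ is imaginary, $G_{\Ai}$ and its inverse are $O(\hbar^{-1/3})$. The equation $G_{\Ai}.M=\bar M$ bounds their derivatives.

We also obtain the stated expansion on each sector. Near the ray $\arg\zeta=2\pi k/3$ the two adjacent sectors share the solution $y_k$, and the expansions of $y_{k-1}$ and $y_{k+1}=-y_{k-1}-y_k$ differ by a sign. This sign cancels in $\sigma_{\Ai}$, which is therefore single-valued in $\sqrt\zeta$.
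\end{proof}

\subsection{Branches in terms of spectral curves}
We can now show that the formal solutions \eqref{solution} are asymptotic to actual branches. The integrality condition below is analogous to the Bohr--Sommerfeld condition for opers with real monodromy, see \cite{Te}.

\begin{The}\label{branches}
Let $a\in2\pi iH_\Q$ be close to $a_0$, and let $\hbar>0$ tend to $0$ through the values with $a/\hbar\in2\pi iH_\Z$. For every $l\geq0$ and all sufficiently small such $\hbar$, there is a branch $(p,p')$ of the unitary connection with
\[p=\sum_{j=0}^l\hbar^{j-1}\xi^{(j)}+O(\hbar^l),\qquad p'=-\sum_{j=0}^l\hbar^{j-1}\xi'^{(j)}+O(\hbar^l).\]
These branches are defined, and the estimates are uniform, on a neighborhood of $(x_0,\bar x_0)$ which does not depend on $\hbar$.
\end{The}
\begin{proof}
Substituting \eqref{solution} into $D^\hbar$ and $D'^\hbar$, we obtain formal connections $\hat D$ and $\hat D'$. By \eqref{samecurve} they have the same spectral curve $\Sigma$, which does not depend on $(x,x')$, and $[\lambda-\bar\lambda]=a$. Their formal eigenlines and periods arise from those above by the same substitution. All objects in the proof can be chosen to depend smoothly on $(x,x')$ near $(x_0,\bar x_0)$, and all estimates are uniform in these parameters.

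We first construct a formal gauge transformation over $X^\circ$. The connection on $\Hom(\mathcal L,\mathcal L')$ with connection form
\begin{equation}\label{twisted}
\theta'-\theta+\hbar^{-1}(\lambda-\bar\lambda)
\end{equation}
has no pole in $\hbar$. By Lemma \ref{Y} and \eqref{match} its holonomy is trivial. So it has a parallel generator $\sigma=\sum_{j\geq0}\hbar^j\sigma_j$ on $\Sigma^\circ$. Let $f$ be an imaginary multivalued primitive of $\lambda-\bar\lambda$. By the choice of $\hbar$, the function $e^{f/\hbar}$ is single-valued on $\Sigma$, and it has modulus $1$. The expression
\begin{equation}\label{outer}
\hat G=\sum_{\text{sheets}}e^{f/\hbar}\,\sigma\circ\Pi
\end{equation}
formally satisfies $\hat D'\circ\hat G=\hat G\circ\hat D$ on $X^\circ$.

Next, let $\Delta$ be a small disc around a branch point $b$. Let $\lambda_1,\lambda_2$ be the two eigenvalues which meet at $b$, and set $\tau=\frac12(\lambda_1+\lambda_2)$ and
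\[M_b=(M+\hbar^{-1}\tau)\oplus\bigoplus_{k=3}^r(d+\hbar^{-1}\lambda_k).\]
Choose an imaginary $1$-form $\theta_\Lambda$ on $\Delta$ whose differential is the common curvature of our flat connections. By block diagonalization and Lemma \ref{normal} there is a formal gauge transformation $T$ on $\Delta$ with $T.\hat D=M_b+\theta_\Lambda$. Here we use that the remaining scalar terms of the blocks are closed forms without pole in $\hbar$, which can be gauged away on a disc. We apply the same argument, with the same coordinate $\zeta$, to $\hat D'^\dagger$ and $-\hbar$. After taking adjoints and exchanging the first two basis vectors we obtain $T'$ with $T'.\hat D'=\bar M_b+\theta_\Lambda$.

The block diagonal matrix
\[G_b=e^{\int_b(\tau-\bar\tau)/\hbar}\,G_{\Ai}\oplus\bigoplus_{k=3}^re^{\int_b(\lambda_k-\bar\lambda_k)/\hbar}\]
takes $M_b$ to $\bar M_b$. By Lemma \ref{airy}, $T'^{-1}G_bT$ has an expansion of the form \eqref{outer} on the punctured disc, with another imaginary primitive $f_b$ and another parallel generator $\sigma_b$ of \eqref{twisted}. The preimage of the punctured disc has $r-1$ components, one for each block. On each of them $f-f_b$ is an imaginary constant, and $\sigma=\kappa\sigma_b$ for a unit $\kappa\in\C[[\hbar]]$. We multiply the corresponding block of $G_b$ by $\kappa e^{(f-f_b)/\hbar}$. Then the expansion of $T'^{-1}G_bT$ coincides with $\hat G$.

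Now we truncate all power series at a large order $n$. The truncations of \eqref{solution} give actual flat connections $D_n$ and $D_n'$. We glue the truncations of $\hat G$ and of the $T'^{-1}G_bT$ by fixed cut-off functions on annuli around the branch points. For small $\hbar$ this yields an automorphism $G$ of $V$ with
\[\|G\|_{C^2}+\|G^{-1}\|_{C^2}=O(\hbar^{-n_0}),\qquad\|G.D_n-D_n'\|_{C^1}=O(\hbar^{n-n_0}),\]
where $n_0$ does not depend on $n$. Taking the trace in the second estimate shows that $d\log\det G$ is $O(\hbar^{n-n_0})$ in the $C^1$-norm. Its periods lie in $2\pi i\Z$ and therefore vanish for small $\hbar$. So we can divide $G$ by an $r$-th root of $\det G$, and the second estimate remains true with $\det G=1$.

We apply Lemma \ref{slice} to $(G.D_n)^\dagger$. It shows that $[D_n]\in\mathcal W$ and
\[x'(D_n)=x'+O(\hbar^{n-n_0}),\qquad p'(D_n)=-\sum_{j=0}^n\hbar^{j-1}\xi'^{(j)}+O(\hbar^{n-n_0-1}).\]
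The unprimed coordinates of $D_n$ are exactly $x$ and $\sum_{j\leq n}\hbar^{j-1}\xi^{(j)}$. The map $(x,x')\mapsto[D_n]$ is holomorphic. By Cauchy's estimates we can invert $(x,x')\mapsto(x,x'(D_n))$ on a fixed smaller polydisc, and the inverse is $O(\hbar^{n-n_0})$-close to the identity. The composition is a branch, which has the required properties if $n$ is large enough.
\end{proof}

Thus differential equations pass from the K\"ahler potential to the formal periods:

\begin{Cor}\label{transfer}
If $\K$ is differentially algebraic on $U$, then every component $\X_\beta$ is differentially algebraic over $\C((\hbar))$ as a function of $s=(x,\xi)$.
\end{Cor}
\begin{proof}
Let $P_i,P_i'$ be as in Proposition \ref{continuation}. We claim that the series \eqref{solution} satisfy
\begin{equation}\label{formalequation}
P_i(\xi_i/\hbar)=P_i'(-\xi_i'/\hbar)=0,
\end{equation}
where the derivatives are taken with respect to $(x,x')$ for fixed $a$. For $a\in2\pi iH_\Q$ this follows, coefficient by coefficient, from Theorem \ref{branches} with large $l$ and Cauchy's estimates. These points are dense in the real form $iH_\R$ of $H$, and the coefficients are holomorphic in $a$. So \eqref{formalequation} holds for all $a$.

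We work in the fraction field of $\C[[s-s_0,s'-\bar s_0,\hbar]]$. By section \ref{matching}, the functions $x,x',\hbar\Y,\hbar$ are formal coordinates. Let $\delta_1,\dots,\delta_{2m}$ be the partial derivatives with respect to $x$ and $x'$ in these coordinates. Consider the $2m\times2m$ matrices $J=(\delta_js_i)$ and $J'=(\delta_js_i')$. From $\delta_j\Y=0$ we obtain
\begin{equation}\label{chain}
\frac{\partial\X}{\partial s}\,J=\frac{\partial\X'}{\partial s'}\,J'.
\end{equation}
If $Jv=0$, then $J'v=0$ by Proposition \ref{X}. Then $v=0$, because the rows which belong to $x$ and $x'$ form the identity matrix. So $J$ is invertible, and $\partial/\partial s_i=\sum_j(J^{-1})_{ji}\delta_j$ on functions of $s$ and $\hbar$.

Let $F'$ be the fraction field of $\C[[s'-\bar s_0,\hbar]]$. Let $F_k$ be the field generated over $F'$ by the $\delta$-derivatives of $\xi$ and $\xi'$ of order at most $k$. By the chain rule $\delta_jF_k\subset F_{k+1}$. Hence \eqref{chain} shows that $\partial_s^\alpha\X_\beta\in F_k$ for $1\leq|\alpha|\leq k$. By \eqref{formalequation} and Lemma \ref{growth}, the transcendence degree of $F_k$ over $F'$ is $O(k^{2m-1})$. For large $k$ there is therefore a non-trivial polynomial relation between the $\partial_s^\alpha\X_\beta$ with coefficients in $\C[[s'-\bar s_0,\hbar]]$. As $\X_\beta$ does not depend on $s'$, the coefficient of a suitable monomial in $s'-\bar s_0$ is a non-trivial relation over $\C[[\hbar]]$. By the identity theorem it holds on all of $\tilde\Omega$.
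\end{proof}

\section{Transcendence of the formal periods}\label{sec:periods}
It remains to show that the conclusion of Corollary \ref{transfer} is false. We do this by letting the spectral curve degenerate.

\subsection{A nodal spectral curve}

\begin{Lem}\label{node}
There is a point $s_*\in T^*U$ whose spectral curve is irreducible and has a node as its only singularity, and such that the node corresponds to an eigenvalue of $\Phi(s_*)$ of multiplicity $2$ with a Jordan block of size $2$.
\end{Lem}
\begin{proof}
Choose $z_*\in X$ such that $K_X^r(-2z_*)$ is base point free. For $(g,r)\neq(2,2)$ every point will do, because the degree is at least $2g$. For $g=r=2$ we take a Weierstrass point. Let $q_r$ be a general section of $K_X^r$ with a double zero at $z_*$. For $r=2$ consider the curve $\lambda^2+q_2=0$. For $r\geq3$ consider
\[\lambda^r+q_{r-2}\lambda^2+q_r=0,\]
where $q_{r-2}\in H^0(X,K_X^{r-2})$ is fixed with $q_{r-2}(z_*)\neq0$. By Bertini's theorem the curve is smooth away from the fiber over $z_*$. In this fiber $\lambda=0$ is a double root and a node, and all other roots are simple. The curve is irreducible, because two spectral curves of degrees $r_1$ and $r_2$ have intersection number $r_1r_2(2g-2)\geq2$. For $r=3$ we translate $\lambda$ to make the trace zero. We obtain a point $q_*\in\mathcal B$.

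By (c) the fiber $h^{-1}(q_*)$ meets $T^*U$, and it has dimension at least $m$ at each point. A torsion free sheaf of rank $1$ which is not locally free is the direct image of a line bundle on the normalization, which has genus $m+g-1$. The condition $\det E=\Lambda$ fixes the norm of this line bundle. So these sheaves form a family of dimension $m-1$. By (a), some point $s_*$ of $h^{-1}(q_*)\cap T^*U$ corresponds to a line bundle. For this point the fiber of $E$ at $z_*$ is a cyclic $\C[\lambda]$-module, which proves the claim.
\end{proof}

Let $S$ be a small polydisc around $s_*$. Near $z_*$ we split off the $2\times2$ block of $D^\hbar$ which belongs to the node. By Lemma \ref{normal} its trace-free part has the normal form \eqref{model} with $Q=\zeta^2-2\epsilon(s,\hbar)$. We have $\epsilon_0(s_*)=0$, and $\epsilon_0\neq0$ on $S\cap\Omega$. For $s\in S\cap\Omega$ the corresponding part of $\Sigma$ is the annulus $\eta^2=\zeta^2-2\epsilon_0$. Its core $\gamma$ is the vanishing cycle. It satisfies $\pi_*\gamma=0$, and it is non-separating because the nodal curve is irreducible.

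We call the elements of $\mathcal R=\mathcal O(S)((\hbar))$ {\em regular}, and we set $\nu=\epsilon/\hbar\in\mathcal R$.

\subsection{Stirling's series}
Define the numbers $b_k$ by $\frac{t/2}{\sinh(t/2)}=\sum_{k\geq0}b_kt^{2k}$, and let
\[\varphi(\nu)=\sum_{k\geq1}(2k-2)!\,b_k\,\nu^{1-2k}=-\frac1{24\nu}+\frac7{2880\nu^3}-\dots\]
be the tail of Stirling's series for $\log\Gamma(\nu+\frac12)$. Its appearance in Weber's equation is due to Voros \cite{Vo}. We derive it with a ladder operator, as in \cite{Tk}.

\begin{Pro}\label{stirling}
Let $O$ be a small ball in $S\cap\Omega$, and choose a branch of $\X$ on $O$. For a suitable orientation of $\gamma$ we have $d\X_\gamma=2\pi i\,d\nu$. For every $\beta\in H_1(\Sigma,\C)$,
\[\X_\beta\equiv\pm(\beta\cdot\gamma)\big(\nu\log\epsilon+\varphi(\nu)\big)\mod\mathcal R.\]
\end{Pro}
\begin{proof}
We treat $\epsilon$ as an independent variable and substitute the series $\epsilon(s,\hbar)$ at the end. The formal eigenline of \eqref{model} is spanned by $(1,w)^T$, where $w=\eta+\hbar w_1+\dots$ is the unique formal solution of
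\[w^2+\hbar w'=\zeta^2-2\epsilon\]
with leading term $\eta=\sqrt{\zeta^2-2\epsilon}$. Its connection form is $-\hbar^{-1}w\,d\zeta$. On the sheet where $\eta$ is close to $\zeta$ we have $w=\zeta-(\epsilon+\frac\hbar2)\zeta^{-1}+O(\zeta^{-3})$. So the period of a circle on this sheet is $2\pi i(\nu+\frac12)$. The scalar part of the block only contributes a constant. This proves the first claim.

The complements of the annuli form a trivial family of connected surfaces over $S$. The periods of loops in these complements are regular, and such loops span the classes with $\beta\cdot\gamma=0$. So it suffices to consider one loop which crosses the annulus once. Fix $\zeta_*\neq0$ in the domain of the normal form, let $\epsilon$ be small compared to $\zeta_*^2$, and let $P_\pm$ be the points over $\zeta_*$ at which $\eta$ is close to $\pm\zeta_*$. We take a path from $P_-$ to $P_+$ in the annulus and close it up by a path outside. The outer path, the scalar part of the block and the changes of frame at $P_\pm$ contribute regular terms. We are left with
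\[W(\epsilon)=\hbar^{-1}\int_{P_-}^{P_+}w\,d\zeta.\]

As $\eta+\zeta\neq0$ for $\epsilon\neq0$, we can define $\tilde w=w+\hbar\partial_\zeta\log(\zeta+w)$. A direct computation gives
\[(\zeta+w)(\zeta-\tilde w)=2\epsilon-\hbar,\qquad\tilde w^2+\hbar\tilde w'=\zeta^2-2(\epsilon-\hbar).\]
By the second identity $\tilde w$ is the series $w$ with $\epsilon$ replaced by $\epsilon-\hbar$. Using the first one at $P_-$, we obtain
\[W(\epsilon-\hbar)-W(\epsilon)=\log(\zeta+w)(P_+)+\log(\zeta-\tilde w)(P_-)-\log(2\epsilon-\hbar).\]
The coefficients of the first two terms on the right are holomorphic at $\epsilon=0$. Modulo series of this kind, a shift by $\hbar/2$ yields
\[2\sinh(\tfrac\hbar2\partial_\epsilon)\,W\equiv\log\epsilon,\qquad\text{hence}\qquad\hbar\partial_\epsilon W\equiv\sum_{k\geq0}b_k(\hbar\partial_\epsilon)^{2k}\log\epsilon.\]
Integration gives $W\equiv\nu\log\epsilon+\varphi(\nu)$.
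\end{proof}

We need the following version of H\"older's theorem.

\begin{Lem}\label{hoelder}
The series $\log\epsilon,\ \varphi(\nu),\ \varphi'(\nu),\ \varphi''(\nu),\dots$ on $O$ are algebraically independent over $\mathcal R$.
\end{Lem}
\begin{proof}
We first recall the classical argument which shows that $\varphi\in\C((1/\nu))$ is differentially transcendental over $\C(\nu)$. It suffices to consider
\[\psi=\nu^{-1}+\varphi''=\sum_{k\geq0}b_k\partial_\nu^{2k}\nu^{-1}.\]
This series satisfies $\psi(\nu+1)-\psi(\nu)=\rho$ with $\rho=-(\nu+\frac12)^{-2}$. So the ideal of relations between $\psi,\dots,\psi^{(k)}$ in $\C(\nu)[u_0,\dots,u_k]$ is invariant under $\nu\mapsto\nu+1$, $u_j\mapsto u_j+\rho^{(j)}$. If it is non-zero, take its monic element with the smallest leading monomial in a graded order. This element is itself invariant. Its coefficients of top degree are periodic rational functions, hence constant. Let $R$ be the coefficient of a monomial which arises from the leading one by removing one factor. Then $R(\nu+1)-R(\nu)$ is a non-trivial linear combination of the $\rho^{(j)}$, and has exactly one pole in $\C$. This is impossible: the two outermost poles of $R$ in a coset of $\Z$ give two different poles of $R(\nu+1)-R(\nu)$.

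Now assume that there is a non-trivial relation over $\mathcal R$. It continues analytically along all paths in $S\setminus\{\epsilon_0=0\}$. The series $\varphi^{(j)}(\nu)$ have coefficients in $\mathcal O(S)[1/\epsilon_0]$, while $\log\epsilon$ has infinitely many branches. So there is also a non-trivial relation in which $\log\epsilon$ does not occur, and we can assume that its coefficients lie in $\mathcal O(S)[[\hbar]]$.

We restrict to a general line through $s_*$, with a coordinate $t$ which vanishes at $s_*$. Then $\epsilon_0(t)$ is not identically zero, and the $\varphi^{(j)}(\nu)\in\C((t))((\hbar))$ are algebraically dependent over $\C[[t,\hbar]]$. By the Weierstrass preparation theorem this ring is finite over its subring $\C[[\epsilon,\hbar]]$. So there is a non-trivial relation over $\C[[\epsilon,\hbar]]$. It holds in $\C((\epsilon))((\hbar))$, because the substitution $\epsilon=\epsilon(t,\hbar)$ is an embedding of fields. The series $\varphi^{(j)}(\epsilon/\hbar)$ are homogeneous of degree $0$ in $(\epsilon,\hbar)$. A non-zero homogeneous component of the relation therefore gives a non-trivial relation over $\C(\nu)$, a contradiction.
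\end{proof}

\subsection{Characteristic directions}
Let $H_1^-$ be the kernel of $\pi_*\colon H_1(\Sigma,\C)\to H_1(X,\C)$. Poincar\'e duality identifies it with $H$, and the components $\X_\beta$ for a basis of $H_1^-$ are the $2m$ components of $\X$.

\begin{The}\label{periods}
For every non-zero $\beta\in H_1^-$ the formal period $\X_\beta$ is differentially transcendental over $\C((\hbar))$ as a function of $s=(x,\xi)$.
\end{The}
\begin{proof}
Let $F$ be the fraction field of $\mathcal O(\tilde\Omega)((\hbar))$. Assume that $\X_\beta$ has a minimal equation $P$, of order $k\geq0$. By \eqref{minimal} its symbol
\[\mathfrak s(v)=\sum_{|\alpha|=k}\frac{\partial P}{\partial u_\alpha}(\X_\beta)\,v^\alpha\]
is a non-zero homogeneous polynomial over $F$ in $2m$ variables.

Every lift of the ball $O$ to $\tilde\Omega$ determines a vanishing cycle $\gamma\in H_1^-$. These cycles form an orbit of $\pi_1(\Omega)$, which is Zariski dense by Lemma \ref{dense}. Consider a lift with $\beta\cdot\gamma\neq0$. Let $F_1$ be the field generated by $\mathcal R$ and $\log\epsilon$. It is closed under differentiation. By Proposition \ref{stirling} we have $\X_\beta-c\,\varphi(\nu)\in F_1$ with $c=\pm\beta\cdot\gamma$. Consequently,
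\[\partial^\alpha\X_\beta-c\,(d\nu)^\alpha\varphi^{(|\alpha|)}(\nu)\]
is a polynomial over $F_1$ in the $\varphi^{(j)}(\nu)$ with $j<|\alpha|$. Inserting these expressions into $P$, we obtain a polynomial over $F_1$ in $k+1$ variables which vanishes at $\varphi(\nu),\dots,\varphi^{(k)}(\nu)$. By Lemma \ref{hoelder} it is the zero polynomial. Its derivative with respect to the last variable takes the value $c\,\mathfrak s(d\nu)$. As $d\X_\gamma=\pm2\pi i\,d\nu$, it follows that
\[\mathfrak s(d\X_\gamma)=0\]
on the lift of $O$, and hence on $\tilde\Omega$.

So the polynomial function $\gamma\mapsto(\beta\cdot\gamma)\,\mathfrak s(d\X_\gamma)$ from $H_1^-$ to $F$ vanishes on a Zariski dense set, and therefore identically. Its first factor is not zero. Thus $\mathfrak s$ becomes the zero polynomial after the linear substitution $v=d\X_\gamma$. By Proposition \ref{X} this substitution is invertible over $F$. Hence $\mathfrak s=0$, a contradiction.
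\end{proof}

\section{On the K\"ahler metric of the moduli space}\label{sec:metric}
Combining the last two sections we obtain our main result.

\begin{The}\label{main}
Let $X$ be a compact Riemann surface of genus $g\geq2$, and let $\M$ be the moduli space of stable bundles of rank $r\geq2$ with a fixed determinant of arbitrary degree. Let $\K$ be a K\"ahler potential of the Narasimhan--Atiyah--Bott metric near any point of $\M$, and let $x$ be any holomorphic coordinates there. Then the germs
\[\partial_x^\alpha\partial_{\bar x}^\beta\K,\qquad\alpha,\beta\in\mathbb N^m,\]
are algebraically independent over the field generated by all germs of holomorphic and anti-holomorphic functions.
\end{The}
\begin{proof}
This field consists of differentially algebraic functions. So, by section \ref{DA}, a relation would imply that $\K$ is differentially algebraic over $\C$, in all holomorphic coordinates. We choose $\M_0$ and $U$ around the given point as in section \ref{coordinates}. By Corollary \ref{transfer} all formal periods $\X_\beta$ are differentially algebraic over $\C((\hbar))$. This contradicts Theorem \ref{periods}.
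\end{proof}

We say that a germ of a real analytic function on $\M$ has a {\em closed formula} if it arises from holomorphic and anti-holomorphic functions by finitely many of the operations (i)--(iii) of section \ref{DA}. Note that (ii) allows theta functions of $X$, the Gamma function, Painlev\'e transcendents and every other analytic function of fewer than $2m$ variables. A germ with a closed formula is differentially algebraic.

\begin{Cor}\label{noformula}
Near every point of $\M$ the following functions are differentially transcendental, and hence have no closed formula:
\begin{enumerate}
\item each coordinate $p_i^{NS}$ of the unitary connection and each coefficient of the metric;
\item at least one component of the Narasimhan--Seshadri map from $\M$ to the variety of unitary representations, in any real algebraic local coordinates on this variety;
\item the regularized determinant of the Laplacian of the unitary connection on $\End_0E$, for a fixed conformal metric on $X$.
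\end{enumerate}
\end{Cor}
\begin{proof}
By \eqref{ZTformula} the functions in (1) are partial derivatives of $\K$, up to holomorphic functions. An equation for one of them would give an equation for $\K$.

The K\"ahler form is a constant multiple of the pull-back of Goldman's symplectic form, which is algebraic \cite{Go,Ta1}. If all components in (2) were differentially algebraic, so would be the coefficients of the metric.

By the local index theorem of \cite{ZT}, see also \cite{Hi2}, the Ricci form is a linear combination, with constant coefficients, of the K\"ahler form and of $\partial\bar\partial$ applied to the logarithm of the determinant in (3). If this determinant were differentially algebraic, we would obtain a non-trivial equation of order $4$ for $\K$ with differentially algebraic coefficients.
\end{proof}

\begin{Cor}\label{noEinstein}
There is no non-empty open subset of $\M$ on which the Narasimhan--Atiyah--Bott metric
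\begin{enumerate}
\item is Einstein, has constant scalar curvature or is extremal;
\item is a K\"ahler--Ricci soliton;
\item has a non-zero holomorphic Killing field;
\item is induced by a holomorphic immersion into some $\CP^n$ with a multiple of the Fubini--Study metric.
\end{enumerate}
\end{Cor}
\begin{proof}
In case (1) the $(1,0)$-gradient of the scalar curvature is a holomorphic vector field $v$, possibly zero. In case (2) the Ricci form equals $i\partial\bar\partial(c\,\K+v\K+\bar v\K)$ for a constant $c$ and a holomorphic vector field $v$. In case (3) we have $\partial\bar\partial(v\K+\bar v\K)=0$ for a holomorphic vector field $v\neq0$. After clearing denominators, these are polynomial relations between the derivatives of $\K$ over the field in Theorem \ref{main}. They are non-trivial, because the derivatives of order $5$, $4$ and $3$, respectively, occur linearly and with coefficients which are not all zero. In case (4) there is a potential of the form $c\log\sum_j|f_j|^2$ with holomorphic $f_j$, and this function has a closed formula.
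\end{proof}

In particular, the K\"ahler--Einstein metrics provided by \cite{Ke,CR} are never locally equivalent to the natural metric by a holomorphic homothety.

\begin{Rem}
Theorem \ref{main} concerns a fixed surface $X$. It does not exclude differential equations in which $X$ varies as well, nor representations of the unitary connection by infinite processes such as series or regularized determinants.
\end{Rem}

\begin{Rem}
It is necessary to fix the determinant, because the full moduli space is locally the product of $\M$ and a flat torus. We make no claim about parabolic bundles, for which there are exceptions. For example, the moduli space of $\mathrm{SU}(2)$ connections on a sphere with four punctures and trace-free local monodromies is the quotient of a flat torus by an involution. In this case all non-zero spectral curves are smooth, and Lemma \ref{node} has no analogue.
\end{Rem}

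\begin{thebibliography}{GMN}

\bibitem[AKT]{AKT} T. Aoki, T. Kawai, Y. Takei, {\em The Bender--Wu analysis and the Voros theory. II}, Adv. Stud. Pure Math. 54 (2009), 19--94.

\bibitem[AB]{AB} M. F. Atiyah, R. Bott, {\em The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem[Ba]{Ba} D. Baraglia, {\em Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations}, Math. Ann. 370 (2018), arXiv:1612.01583.

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan, S. Ramanan, {\em Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989), 169--179.

\bibitem[BH]{BH} I. Biswas, J. Hurtubise, {\em A canonical connection on bundles on Riemann surfaces and Quillen connection on the theta bundle}, Adv. Math. 389 (2021), arXiv:2102.00624.

\bibitem[CL]{CL} S. Cantat, F. Loray, {\em Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009), 2927--2978.

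\bibitem[CR]{CR} I. Cheltsov, J. Ross, {\em K-stability of moduli spaces of rank-two bundles over curves}, arXiv:2612.49442.

\bibitem[De]{De} P. Deligne, {\em La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[DK]{DK} D. Dumas, A. Kent, {\em Bers slices are Zariski dense}, J. Topol. 2 (2009), 373--379.

\bibitem[GMN]{GMN} D. Gaiotto, G. W. Moore, A. Neitzke, {\em Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. 234 (2013), 239--403.

\bibitem[Go]{Go} W. M. Goldman, {\em The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984), 200--225.

\bibitem[HH]{HH} L. Heller, S. Heller, {\em Abelianization of Fuchsian systems on a $4$-punctured sphere and applications}, J. Symplectic Geom. 14 (2016), 1059--1088.

\bibitem[Hi1]{Hi1} N. J. Hitchin, {\em Stable bundles and integrable systems}, Duke Math. J. 54 (1987), 91--114.

\bibitem[Hi2]{Hi2} N. J. Hitchin, {\em Flat connections and geometric quantization}, Comm. Math. Phys. 131 (1990), 347--380.

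\bibitem[H\"o]{Ho} O. H\"older, {\em Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. 28 (1887), 1--13.

\bibitem[HM]{HM} J. Hubbard, H. Masur, {\em Quadratic differentials and foliations}, Acta Math. 142 (1979), 221--274.

\bibitem[KV]{KV} D. Kaledin, M. Verbitsky, {\em Non-Hermitian Yang--Mills connections}, Selecta Math. 4 (1998), 279--320.

\bibitem[Ke]{Ke} J. Keller, {\em The birational geometry of K-moduli spaces}, PhD thesis, University of California, San Diego, 2024.

\bibitem[Ko]{Ko} E. R. Kolchin, {\em Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem[La]{La} G. Laumon, {\em Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988), 647--671.

\bibitem[Na]{Na} M. S. Narasimhan, {\em Elliptic operators and differential geometry of moduli spaces of vector bundles on compact Riemann surfaces}, Proc. Internat. Conf. on Functional Analysis and Related Topics (Tokyo, 1969), 68--71.

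\bibitem[NS]{NS} M. S. Narasimhan, C. S. Seshadri, {\em Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. 82 (1965), 540--567.

\bibitem[Ol]{Ol} F. W. J. Olver, {\em Asymptotics and special functions}, Academic Press, 1974.

\bibitem[Os]{Os} A. Ostrowski, {\em \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. 8 (1920), 241--298.

\bibitem[Si]{Si} C. T. Simpson, {\em Transcendental aspects of the Riemann--Hilbert correspondence}, Illinois J. Math. 34 (1990), 368--391.

\bibitem[Tk]{Tk} Y. Takei, {\em Sato's conjecture for the Weber equation and transformation theory for Schr\"odinger equations with a merging pair of turning points}, RIMS K\^oky\^uroku Bessatsu B10 (2008), 205--224.

\bibitem[Ta1]{Ta1} L. A. Takhtajan, {\em Goldman form, flat connections and stable vector bundles}, Enseign. Math. 68 (2022), 409--440.

\bibitem[Ta2]{Ta2} L. A. Takhtajan, {\em Analytic geometry of moduli of curves and bundles}, arXiv:2612.43121.

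\bibitem[Te]{Te} J. Teschner, {\em Quantisation conditions of the quantum Hitchin system and the real geometric Langlands correspondence}, in: Geometry and Physics, Vol. I, Oxford Univ. Press, 2018.

\bibitem[Vo]{Vo} A. Voros, {\em The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e Sect. A 39 (1983), 211--338.

\bibitem[Wa]{Wa} W. Wasow, {\em Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\bibitem[ZT]{ZT} P. G. Zograf, L. A. Takhtajan, {\em On the geometry of moduli spaces of vector bundles over a Riemann surface}, Math. USSR-Izv. 35 (1990), 83--100.

\end{thebibliography}

\end{document}
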